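\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\acoth}{\mathop{\mathrm{arccoth}}}
\newcommand{\bp}{\bar{\wp}}
\newcommand{\bPhi}{\bar{\Phi}}

\begin{document}

\title[Stochastic resonance in private communication]{Stochastic resonance in private communication over a lossy bosonic channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Lupo, Mancini and Wilde that, in private communication over a lossy bosonic channel with threshold decoding, the ``forbidden interval'' for stochastic resonance vanishes when the sender adds Gaussian noise. For coherent states it does vanish: weak noise of strength $\sigma$ raises the rate by $\kappa\sigma^2\ln(1/\sigma^2)+O(\sigma^2)$, uniformly in the threshold, with an explicit $\kappa>0$. For every nonzero squeezing the conjecture fails: forbidden thresholds reappear at low loss, and they need not form an interval. For equiprobable signals we also find the exact forbidden interval when the receiver adds the noise, and a closed-form necessary and sufficient condition for a positive rate to be attainable. The latter shows that noise at the sender lowers the critical transmissivity of the coherent-state scheme from $2/3$ to $4/7$. Between these values a positive rate is possible with added noise and impossible without it, whatever the amplitude and the threshold.
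\end{abstract}

\pacs{02.50.-r, 03.67.-a}

\section{Introduction}

Stochastic resonance (SR) is the improvement of the response of a nonlinear system by noise~\cite{GHJM98}. The standard example is a detector that compares a two-valued signal with a threshold. When both values lie on the same side of the threshold, only fluctuations can make the output depend on the input, and the transmitted information peaks at a nonzero noise level~\cite{CB97}. The thresholds for which noise brings no gain make up the {\it forbidden interval}.

Forbidden-interval theorems for the mutual information were proved by Kosko and Mitaim~\cite{KM03} and carried over to quantum optics by Wilde and Kosko~\cite{WK09}. They concern the limit in which all noise disappears, which in the quantum case requires infinite squeezing and no loss. Lupo, Mancini and Wilde~\cite{LMW} obtained the exact interval at finite squeezing and loss, with the probability of successful decoding as the figure of merit. They also studied the private rate, that is, the receiver's mutual information minus the eavesdropper's Holevo information. On numerical evidence for coherent states they conjectured (Conjecture~5 of Ref.~\cite{LMW}) that, if the sender adds the noise, this rate is non-monotonic in the noise strength for every threshold. They interpreted the conjecture as saying that noise always helps, so that the forbidden interval vanishes. The obstacle to a proof is that the eavesdropper's average state is not Gaussian.

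Noise added by a trusted party is known to help in other cryptographic settings. These include qubit protocols, both asymptotically~\cite{RGK05} and at finite block length~\cite{SDSL26}, and Gaussian-modulated protocols over noisy channels~\cite{UF16,Th26}. Those analyses rely on finite dimension or on Gaussian entropy formulas, and they do not decide the conjecture. We are not aware of any other work that does.

In this paper we resolve the conjecture in both of its readings. Noise at the sender is beneficial at every threshold for coherent states (Proposition~\ref{prop:coh}), and this fails for each nonzero value of the squeezing (Proposition~\ref{prop:sq}). The literal claim of non-monotonicity fails at large thresholds for all values of the parameters (Proposition~\ref{prop:large}). For coherent states it holds at every threshold that allows a nonnegative rate.

We also prove two exact criteria for equiprobable signals. The first (Proposition~\ref{prop:rec}) gives the forbidden interval of the mutual information at finite squeezing and loss, and hence that of the private rate when the receiver adds the noise. The second (Proposition~\ref{prop:loss}) determines when a positive private rate is attainable. It exhibits a range of transmissivities in which no tuning of the threshold or of the amplitude can substitute for noise.

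\section{Stochastic Resonance with Noise at the Receiver}\label{sec:rec}

Let us recall the scheme of Ref.~\cite{LMW}. A bit $X$, with $P_X(0)=\wp\in(0,1)$ and $P_X(1)=\bp=1-\wp$, is encoded in a displaced squeezed vacuum with position quadrature $\hat q e^{-r}-\alpha(-1)^X$. Here $\alpha>0$, $r\geqslant0$, and vacuum quadratures have variance $1/2$. The mode is mixed with the vacuum on a beam splitter of transmissivity $\eta\in(0,1)$, and the eavesdropper holds the reflected mode $E$. Either the sender or the receiver applies a secret random position displacement, which is Gaussian with zero mean and variance $\sigma^2/2$. We write $t=\sigma^2$.

The receiver measures the position quadrature, and sets $Y=1$ if the outcome is at least $\theta$ and $Y=0$ otherwise. Given $X$, the outcome is Gaussian with mean $-A(-1)^X$ and variance $V/2$, where
\begin{equation}
\fl A=\sqrt{\eta}\,\alpha,\qquad V_0=1-\eta+\eta e^{-2r},\qquad
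V=\left\{\begin{array}{ll}V_0+t&\mbox{(noise at the receiver),}\\ V_0+\eta t&\mbox{(noise at the sender).}\end{array}\right.
\end{equation}
The figure of merit is
\begin{equation}\label{CP}
C_P(t)=I(t)-\chi(t),
\end{equation}
where $I=I(X:Y)$ and $\chi=I(X:E)$ is the Holevo information. When positive, $C_P$ is an achievable private rate~\cite{Dev05,CWY04}. We call $\theta$ {\it forbidden} if $C_P(t)\leqslant C_P(0)$ for all $t\geqslant0$. Logarithms are natural, $h$ is the binary entropy and $S$ is the von Neumann entropy.

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\bPhi=1-\Phi$. The function $m=\varphi/\bPhi$ satisfies $0<m'<1$ and $m''>0$ on $\mathbb{R}$~\cite{Sam53}. Define
\[
L=\ln(\Phi/\bPhi),\qquad M=-\left[\ln(\Phi\bPhi)\right]',\qquad g=\varphi^2/(\Phi\bPhi).
\]
Then $L'=\varphi/(\Phi\bPhi)=m(x)+m(-x)$ and $M=m(x)-m(-x)$. Since $m(0)<1$, for $x>0$ we have
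\begin{equation}\label{facts}
\fl 0<L''<1,\qquad L'<x+2,\qquad 0<M'<2,\qquad 0<M<\min\{2x,x+1\}.
\end{equation}
As $(\ln g)'=M-2x$, the even function $g$ decreases with $|x|$ from $g(0)=2/\pi$.

Now set
\[
u=(\theta-A)\sqrt{2/V},\qquad w=(\theta+A)\sqrt{2/V},\qquad \delta=w-u .
\]
The probability of $Y=0$ is $P=\wp\Phi(w)+\bp\Phi(u)$, and $I=h(P)-\wp h(\Phi(w))-\bp h(\Phi(u))$. Differentiation gives
\begin{equation}\label{dI}
\fl \frac{dI}{dV}=-\frac{F}{2V},\qquad
F=(u\partial_u+w\partial_w)I=\wp\,w\varphi(w)\lambda_+-\bp\,u\varphi(u)\lambda_- ,
\end{equation}
where
\[
\lambda_+=L(w)-\ln\frac{P}{1-P}>0,\qquad \lambda_-=\ln\frac{P}{1-P}-L(u)>0 .
\]
From $\lambda_++\lambda_-=L(w)-L(u)$ and (\ref{facts}) we obtain
\begin{equation}\label{Fbound}
|F|\leqslant\delta\,(|u|+|w|+2)\left[\,|u|\varphi(u)+|w|\varphi(w)\right].
\end{equation}
The width $\delta$ does not depend on $\theta$ and decreases with $t$. Hence $dI/dt$ is bounded uniformly in $\theta$ and $t$, and it tends to zero as $|\theta|\to\infty$, uniformly for $t$ in a bounded set.

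Suppose that the receiver adds the noise. Then $\chi$ is constant, and we have the following proposition.

\begin{proposition}[The forbidden interval]\label{prop:rec}
Let $\wp=1/2$. At $V=V_0$, the equation
\begin{equation}\label{root}
w\varphi(w)\lambda_+=u\varphi(u)\lambda_-
\end{equation}
has exactly one root $\theta=\theta_I$ in $(A,\infty)$. If $|\theta|\leqslant\theta_I$, then $dI/dV<0$ for all $V>V_0$. If $|\theta|>\theta_I$, then $I$ increases strictly up to the unique $V>V_0$ that solves (\ref{root}), and decreases strictly afterwards. Thus, with noise at the receiver, $I$ and $C_P$ are non-monotonic in $\sigma$ iff $\theta\notin[-\theta_I,\theta_I]$.
\end{proposition}

\begin{proof}
By symmetry we take $\theta\geqslant0$. If $\theta\leqslant A$, then $u\leqslant0<w$ and $F>0$. If $\theta>A$, then $0<u<w$ and $F$ has the sign of $\ln R$, where
\[
R=\frac{w\varphi(w)\lambda_+}{u\varphi(u)\lambda_-}.
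\]
We show that $R$ is strictly decreasing in $\theta$ and strictly increasing in $V$.

If the log-odds of two probabilities $P_1>P_2$ differ by $\lambda$, then $2\sinh(\lambda/2)=(P_1-P_2)/\sqrt{P_1(1-P_1)P_2(1-P_2)}$. Put $y_\pm=\ln\sinh(\lambda_\pm/2)$. Since $\Phi(w)-P=P-\Phi(u)$,
\begin{equation}\label{ydiff}
y_+-y_-=\frac12\int_u^wM(x)\,dx>0 .
\end{equation}
Regard $\zeta=\ln[\sinh(\lambda/2)/\lambda]$ as a function of $y=\ln\sinh(\lambda/2)$. Its derivative $\zeta'=1-(2/\lambda)\tanh(\lambda/2)$ is positive and increasing. From $\ln\lambda_\pm=y_\pm-\zeta(y_\pm)$ we get
\begin{equation}\label{lnR}
\fl \ln R=\int_u^w j(x)\,dx-\left[\zeta(y_+)-\zeta(y_-)\right],\qquad j(x)=\frac1x-x+\frac{M(x)}2 .
\end{equation}
Consider the flow $\dot u=\xi(u)$, $\dot w=\xi(w)$, with $\xi(x)=1$ (increasing $\theta$) or $\xi(x)=x$ (decreasing $V$). In both cases (\ref{facts}) shows that, for $x>0$, $\xi j$ is strictly decreasing while $\xi M$ and $\xi L'$ are increasing. So the integral in (\ref{lnR}) strictly decreases, and $\dot y_+\geqslant\dot y_-$ by (\ref{ydiff}). Moreover, by concavity of $P(1-P)$,
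\[
\frac{\dot P}{P(1-P)}\leqslant
\frac{\xi(w)\varphi(w)+\xi(u)\varphi(u)}{\Phi(w)\bPhi(w)+\Phi(u)\bPhi(u)}\leqslant\xi(w)L'(w),
\]
which says that $\dot\lambda_+\geqslant0$, and so $\dot y_+\geqslant0$. The derivative of the bracket in (\ref{lnR}) is therefore
\[
\left[\zeta'(y_+)-\zeta'(y_-)\right]\dot y_++\zeta'(y_-)(\dot y_+-\dot y_-)\geqslant0 .
\]
This proves both monotonicity claims.

At fixed $V$, $R\to\infty$ as $\theta\downarrow A$. As $\theta\to\infty$ we have $\ln R\leqslant\int_u^w[1/x+(1-x)/2]\,dx\to-\infty$. Hence $\theta_I$ exists and is unique. At fixed $\theta>A$, $R>1$ once $V$ is so large that $w\leqslant1$, because $x\varphi(x)$ increases on $[0,1]$ and $\lambda_+>\lambda_-$. The statement now follows from (\ref{dI}).
\end{proof}

The endpoint $\theta_+$ of the forbidden interval for the success probability (Proposition~1 of Ref.~\cite{LMW}) solves $w\varphi(w)=u\varphi(u)$. There $R=\lambda_+/\lambda_->1$, so that $\theta_I>\theta_+$. This corrects the statement in Section~6 of Ref.~\cite{LMW} that the two intervals coincide. For $\theta_+<|\theta|\leqslant\theta_I$, weak noise raises the success probability and lowers the rate.

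\section{Effect of the Sender's Noise on the Eavesdropper}

From now on the sender adds the noise, unless stated otherwise. The eavesdropper's conditional states $\rho_0,\rho_1$ are Gaussian, with mean positions $\mp d$, zero mean momentum and covariance matrix $\mathrm{diag}(a,b)/2$, where
\begin{equation}
\fl d=\sqrt{1-\eta}\,\alpha,\qquad a=\eta+(1-\eta)(e^{-2r}+t),\qquad b=\eta+(1-\eta)e^{2r}.
\end{equation}
With $\bar\rho=\wp\rho_0+\bp\rho_1$ we have $\chi=S(\bar\rho)-S(\rho_0)$, which is nonincreasing in $t$ by data processing. Since squeezing is unitary, $\chi=\mathcal{X}(s,\mu)$ depends, at fixed $\wp$, only on
\[
s=d^2/a,\qquad \mu=\sqrt{ab}.
\]
At $t=0$ the symplectic eigenvalue $\mu$ equals $\mu_0=[1+4\eta(1-\eta)\sinh^2r]^{1/2}$. The states are thus pure only if $r=0$ and $t=0$.

Let $J(s)$ be the mutual information that the eavesdropper would obtain by measuring the position. It is that of the signals $\pm\sqrt{2s}$ in Gaussian noise of unit variance. Hence $J(s)\to h(\wp)$ as $s\to\infty$, and $J(s)=4\wp\bp s+o(s)$ as $s\to0$~\cite{GSV05}. The following bounds take the place of a formula for $\chi$.

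\begin{lemma}\label{lem:eve}
(a) $J(s)\leqslant\mathcal{X}(s,\mu)<h(\wp)$, and $\mathcal{X}(s,\mu)\leqslant4\wp\bp\,s\,\mu\acoth\mu$ for $\mu>1$.

(b) For $t'>t\geqslant0$ and any $s_*>s(t)$,
\begin{equation}\label{lower}
\chi(t)-\chi(t')\geqslant\left[s(t)-s(t')\right]\frac{J(s_*)-\chi(t)}{s_*-s(t)} .
\end{equation}

(c) If $r>0$, put $K=(1-\eta)\,b\acoth(\mu_0)/(2\mu_0)$. Then $\chi(0)\leqslant2\alpha^2K$ and
\begin{equation}\label{upper}
\chi(0)-\chi(t)\leqslant K\min\{t,2\alpha^2\}.
\end{equation}
\end{lemma}

\begin{proof}
(a) The first inequality is the Holevo bound. In the frame where $(a,b)=(1,\mu^2)$, raising $\mu$ amounts to adding momentum noise, so $\mathcal{X}$ is nonincreasing in $\mu$. Thus $\mathcal{X}(s,\mu)\leqslant\mathcal{X}(s,1)<h(\wp)$, the states at $\mu=1$ being pure and not orthogonal. In the frame where $a=b=\mu$, the states are thermal states displaced by $\mp\sqrt{s\mu}$. Two such thermal states whose mean positions differ by $y$ have relative entropy $y^2\acoth\mu$. The last inequality follows from $\chi\leqslant\sum_xP_X(x)D(\rho_x\|\omega)$, with $\omega$ the thermal state displaced to the mean of $\bar\rho$.

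(b) Take modes $E_1,\dots,E_n$ that carry the same bit $X$, are independent given $X$, have equal covariance matrices, and have parameters $s_1,\dots,s_n$. A network of beam splitters turns them into one mode with parameter $\sum_is_i$ and $n-1$ uncorrelated modes that do not depend on $X$. Hence $\mathcal{X}(\sum_is_i,\mu)=I(X:E_1\cdots E_n)$. For $(s_1,s_2,s_3)=(s,\epsilon,\epsilon)$, strong subadditivity gives
\begin{eqnarray*}
\fl \mathcal{X}(s+2\epsilon,\mu)-\mathcal{X}(s+\epsilon,\mu)=S(E_3|E_1E_2)-S(E_3|X)\\
\leqslant S(E_3|E_1)-S(E_3|X)=\mathcal{X}(s+\epsilon,\mu)-\mathcal{X}(s,\mu).
\end{eqnarray*}
So $\mathcal{X}$ is bounded and midpoint concave in $s$, and therefore concave. Since $\mu$ increases with $t$, we have $\chi(t')\leqslant\mathcal{X}(s(t'),\mu(t))$. Comparing the chords of $\mathcal{X}(\cdot,\mu(t))$ over $[s(t'),s(t)]$ and $[s(t),s_*]$, and using (a), we get (\ref{lower}).

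(c) By (a), $\chi(0)\leqslant s(0)\mu_0\acoth\mu_0=2\alpha^2K$. Random displacements cannot lower $S(\bar\rho)$, so $\chi(0)-\chi(t)\leqslant S(\rho_0(t))-S(\rho_0(0))$. The entropy of a one-mode Gaussian state obeys $dS/d\mu=\acoth\mu$. Hence $dS(\rho_0)/dt=(1-\eta)b\acoth(\mu)/(2\mu)\leqslant K$.
\end{proof}

By (a) we can fix $s_*>s(0)$ with $J(s_*)>\chi(0)$. Since $-ds/dt=(1-\eta)^2\alpha^2/a^2$, (\ref{lower}) then shows that for each finite $T$ there is $c_T>0$ such that
\begin{equation}\label{strict}
\chi(t)-\chi(t')\geqslant c_T\,(t'-t)\qquad\mbox{for }0\leqslant t<t'\leqslant T .
\end{equation}

\section{Stochastic Resonance with Coherent States}

Let us consider $r=0$. The noise then creates new small eigenvalues in the eavesdropper's states, and their entropy has infinite slope at $t=0$. This is the log-singularity mechanism developed by Siddhu for the coherent information of finite-dimensional channels~\cite{Sid21}; a bosonic instance with Gaussian states appears in Ref.~\cite{Th26}. Here both terms of $\chi$ are singular, and we need to compare their coefficients.

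\begin{proposition}[The vanishing forbidden interval]\label{prop:coh}
Let $r=0$, and fix any $\eta$, $\alpha$ and $\wp$. As $t\to0$, uniformly in $\theta\in\mathbb{R}$,
\begin{equation}\label{loglaw}
\fl C_P(t)-C_P(0)=\kappa\,t\ln\frac1t+O(t),\qquad
\kappa=\frac{(1-\eta)^2\alpha^2}{2\left[e^{2(1-\eta)\alpha^2}-1\right]} .
\end{equation}
In particular, there is $t_0>0$ such that $C_P(t)>C_P(0)$ for all $t\in(0,t_0)$ and all $\theta$.
\end{proposition}

\begin{proof}
By (\ref{Fbound}), $I(t)-I(0)=O(t)$ uniformly in $\theta$. It remains to expand $\chi$, which does not depend on $\theta$.

Let $\psi_x=|\psi_x\rangle\langle\psi_x|$ be the coherent states held by the eavesdropper at $t=0$. The state $\rho_x(t)$ is the average of $e^{-iy\hat p}\psi_xe^{iy\hat p}$ over a centred Gaussian $y$ of variance $\tau=(1-\eta)t/2$. The fourth $y$-derivative of this operator has a finite trace norm that does not depend on $y$. Taylor's theorem thus gives, in trace norm,
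\[
\rho_x(t)=\psi_x+\tau\Lambda_x+O(\tau^2),\qquad
\Lambda_x=\hat p\,\psi_x\hat p-\frac12(\hat p^2\psi_x+\psi_x\hat p^2).
\]
Let $\omega(t)=\omega(0)+\tau\Lambda+O(\tau^2)$ denote either $\rho_0(t)$ or $\bar\rho(t)$, and let $\Pi$ project onto the support of $\omega(0)$.

Both $\omega(0)$ and $\Lambda$ are supported on the span of the six vectors $\hat p^k|\psi_x\rangle$, $k=0,1,2$. The normalized compression $\tilde\omega(t)$ of $\omega(t)$ to this span is therefore within $O(\tau^2)$ of $\omega(t)$. Two one-mode states with mean photon number at most $N$ and trace distance at most $\epsilon\leqslant1/2$ have entropies differing by at most $2\epsilon\,G(N/\epsilon)+h(\epsilon)$, where $G(n)=(n+1)\ln(n+1)-n\ln n$~\cite{Win16}. The photon numbers here are bounded for $t\leqslant1$, so $S(\omega)-S(\tilde\omega)=O(\tau^2\ln(1/\tau))$.

We now apply finite-dimensional perturbation theory to $\tilde\omega$. The nonzero eigenvalues of $\omega(0)$ move by $O(\tau)$. The remaining ones become $\tau\ell_i+O(\tau^2)$, where the $\ell_i\geqslant0$ are the eigenvalues of the compression of $\Lambda$ to the kernel of $\omega(0)$. Hence
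\begin{equation}\label{Sexp}
S(\omega(t))=S(\omega(0))+\mathrm{Tr}[(1-\Pi)\Lambda]\;\tau\ln(1/\tau)+O(\tau).
\end{equation}
Whenever $\Pi|\psi_x\rangle=|\psi_x\rangle$, we have $\mathrm{Tr}[(1-\Pi)\Lambda_x]=1/2-\|\Pi\hat p|\psi_x\rangle\|^2$. For $\omega=\rho_0$ the last term vanishes, because $\langle\psi_0|\hat p|\psi_0\rangle=0$. For $\omega=\bar\rho$ we use $\langle\psi_0|\psi_1\rangle=e^{-d^2}$ and $|\langle\psi_0|\hat p|\psi_1\rangle|=d\,e^{-d^2}$ to find, for both values of $x$,
\[
\|\Pi\hat p|\psi_x\rangle\|^2=\frac{d^2e^{-2d^2}}{1-e^{-2d^2}}=\frac{d^2}{e^{2d^2}-1}.
\]
Subtracting the two instances of (\ref{Sexp}) gives $\chi(t)-\chi(0)=-\kappa\,t\ln(1/t)+O(t)$.
\end{proof}

Because the estimate is uniform, weak noise also increases $\sup_\theta C_P$. The gain therefore persists when the receiver chooses the best threshold.

\section{Stochastic Resonance at Large Thresholds}

An initial increase does not by itself make $C_P$ non-monotonic. To decide the conjecture as literally worded, we need the behaviour at strong noise.

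\begin{proposition}[Monotonicity at large thresholds]\label{prop:large}
Fix any $\eta$, $\alpha$, $\wp$ and $r\geqslant0$. There are finite $T$ and $\Theta$ with the following properties.

(i) For every $\theta$, $C_P$ is negative and strictly increasing on $[T,\infty)$, and tends to zero as $t\to\infty$.

(ii) For $|\theta|\geqslant\Theta$, $C_P$ is negative and strictly increasing on all of $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $z=(u+w)/2$. We first show that, as $\delta\to0$ and uniformly in $z$,
\begin{equation}\label{Fsmall}
F\leqslant\left[2/\pi+o(1)\right]\wp\bp\,\delta^2 .
\end{equation}
Put $\Delta=\Phi(w)-\Phi(u)$. If $u>0$, convexity of the log-odds on $[1/2,1)$ gives $\lambda_+\leqslant\bp\Delta/[\Phi(w)\bPhi(w)]$ and $\lambda_-\geqslant\wp\Delta/[\Phi(u)\bPhi(u)]$. With (\ref{facts}),
\[
F\leqslant\wp\bp\,\Delta\left[wL'(w)-uL'(u)\right]\leqslant\wp\bp\,\delta^2\varphi(u)(2w+2).
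\]
This implies (\ref{Fsmall}) for $\delta\leqslant1$ and $z$ larger than some constant $z_0$. The case $z<-z_0$ follows by exchanging $\wp$ and $\bp$. For $|z|\leqslant z_0$, Taylor expansion gives $I=\wp\bp\,\delta^2g(z)/2+\delta^3k(z,\delta)$ with $k$ smooth. Thus
\[
F=(z\partial_z+\delta\partial_\delta)I=\wp\bp\,\delta^2\left[g(z)+zg'(z)/2\right]+O(\delta^3),
\]
and (\ref{Fsmall}) follows from $g\leqslant2/\pi$ and $zg'\leqslant0$.

Since $\delta^2=8\eta\alpha^2/V$, (\ref{dI}) and (\ref{Fsmall}) give, as $t\to\infty$ and uniformly in $\theta$,
\[
-\frac{dI}{dt}\leqslant\left[\frac2\pi+o(1)\right]\frac{4\wp\bp\alpha^2}{t^2}.
\]
In the same limit $s\to0$, $-ds/dt\sim\alpha^2/t^2$ and $\mu\acoth\mu\to1$. Lemma~\ref{lem:eve}(a) then yields $[J(2s)-\chi]/s\geqslant4\wp\bp-o(1)$. Taking $s_*=2s(t)$ in (\ref{lower}), we find that wherever $\chi$ is differentiable
\[
-\frac{d\chi}{dt}\geqslant\left[1-o(1)\right]\frac{4\wp\bp\alpha^2}{t^2}.
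\]
The nonincreasing function $\chi$ is differentiable almost everywhere, and its decrease over an interval is at least the integral of $-d\chi/dt$. As $2/\pi<1$, $C_P$ is strictly increasing beyond some $T$ that does not depend on $\theta$. Both $I$ and $\chi$ tend to zero, which proves (i).

For (ii), use (\ref{Fbound}) to choose $\Theta$ such that $|dI/dt|\leqslant c_T/2$ on $[0,T]$ whenever $|\theta|\geqslant\Theta$. By (\ref{strict}), $C_P$ is then strictly increasing on $[0,T]$ too.
\end{proof}

Part (ii) disproves the literal statement of the conjecture for every choice of the parameters. The offending thresholds, however, give no positive rate at any noise level. Suppose instead that $r=0$ and that $C_P(t)\geqslant0$ for some $t$. By Propositions~\ref{prop:coh} and \ref{prop:large}(i), the continuous function $C_P$ first rises, attains its global maximum in $(0,T)$, and later becomes negative. For coherent states the conjectured resonance thus occurs at every threshold at which the scheme can be used.

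\section{Stochastic Resonance with Squeezed States}

Let us now take $r>0$. The eavesdropper's states are already mixed at $t=0$, and by (\ref{upper}) the slope of $\chi$ is finite. Let $\mathcal{F}$ be the set of forbidden thresholds. The number $\theta_I$ of Proposition~\ref{prop:rec} depends only on $A$ and $V_0$, and we denote its value at $\eta=1$ by $\theta_I^{(1)}$.

\begin{proposition}[The forbidden set]\label{prop:sq}
Let $\wp=1/2$ and fix any $r>0$.

(i) We always have $\mathcal{F}\subset(-\theta_I,\theta_I)$. Conversely, fix $\alpha$ and $0<\bar\theta<\theta_I^{(1)}$. For all $\eta$ close enough to $1$, $[-\bar\theta,\bar\theta]\subset\mathcal{F}$, and $C_P(0)>0$ on this interval.

(ii) If $\eta=1-\alpha^{-3}$ and $\alpha$ is large enough, then $\mathcal{F}$ contains $\pm(A-\sqrt{V_0/2})$ but not $0$. In particular, $\mathcal{F}$ is not an interval.
\end{proposition}

\begin{proof}
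Suppose that $I$ is nonincreasing in $t$ and that
\begin{equation}\label{crit}
-dI/dt\geqslant c>K\max\{1,2\alpha^2\}\qquad\mbox{for }t\in[0,1].
\end{equation}
Then $I(0)-I(t)\geqslant c\min\{t,1\}>K\min\{t,2\alpha^2\}$ for all $t>0$, and (\ref{upper}) gives $C_P(t)<C_P(0)$. Also $I(0)\geqslant c>\chi(0)$. Note that at fixed $r>0$ the expression for $\mu_0$ gives
\begin{equation}\label{Ksmall}
K=O\left((1-\eta)\ln\frac1{1-\eta}\right)\qquad\mbox{as }\eta\to1 .
\end{equation}

(i) If $|\theta|\geqslant\theta_I$, then $dI/dt\geqslant0$ at $t=0$, and (\ref{strict}) shows that $\theta\notin\mathcal{F}$. For the converse, the proof of Proposition~\ref{prop:rec} shows that $-dI/dt>0$ for $\eta=1$, $|\theta|\leqslant\bar\theta$ and $t\in[0,1]$. By continuity and compactness, $-dI/dt\geqslant c$ on this set for all $\eta$ near $1$, with $c>0$ independent of $\eta$. Proposition~\ref{prop:rec} then implies that $I$ decreases for all $t$. By (\ref{Ksmall}), condition (\ref{crit}) holds for $\eta$ close enough to $1$.

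(ii) Take $\theta=A-\sqrt{V_0/2}$, which lies in $(0,A)$ for large $\alpha$, so that $I$ is decreasing. For $t\in[0,1]$ we have $e^{-2r}\leqslant V_0\leqslant V\leqslant2$. Hence $u=-\sqrt{V_0/V}\in[-1,-u_0]$ with $u_0=e^{-r}/\sqrt2$. The log-odds have slope at least $4$ and $w>0$, so $\lambda_-\geqslant2[\Phi(w)-\Phi(u)]\geqslant1-2\Phi(-u_0)$. Therefore
\[
-\frac{dI}{dt}=\frac{\eta F}{2V}\geqslant\frac{\eta}{8}\,u_0\varphi(u_0)\left[1-2\Phi(-u_0)\right].
\]
This stays bounded away from zero as $\alpha\to\infty$, whereas $\alpha^2K=O(\alpha^{-1}\ln\alpha)$. Thus (\ref{crit}) holds and $\pm\theta\in\mathcal{F}$.

Now take $\theta=0$. At $t=0$ and for $\eta\geqslant1/2$ we have $w=-u\geqslant\alpha$, so (\ref{Fbound}) gives $|dI/dt|=O(\alpha^3e^{-\alpha^2/2})$. Both $s(0)$ and $\chi(0)\leqslant2\alpha^2K$ tend to zero, and $-ds/dt\geqslant\alpha^{-4}$ at $t=0$. For large $\alpha$, (\ref{lower}) with $s_*=1$ therefore gives
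\[
\liminf_{t\downarrow0}\frac{\chi(0)-\chi(t)}{t}\geqslant\frac{J(1)}{2\alpha^4}.
\]
This exceeds $|dI/dt|$, and so $0\notin\mathcal{F}$.
\end{proof}

Propositions~\ref{prop:coh} and \ref{prop:sq} together show that the forbidden set is empty for all $\eta$, $\alpha$ and $\wp$ if and only if $r=0$. Part (ii) also reverses the usual pattern of SR: noise helps at the central threshold and harms at certain off-centre ones.

\section{Stochastic Resonance at High Loss}

Finally, we ask whether noise can produce a positive rate when no choice of amplitude and threshold does. We take $\wp=1/2$ and write $C_P=H(X|E)-H(X|Y)$, where $H(X|E)=\ln2-\chi$.

The answer is governed by the overlap $Z=\mathrm{Tr}\sqrt{\rho_0}\sqrt{\rho_1}$, which is known for Gaussian states~\cite{PL08}. In the frame where $a=b=\mu$, the operator $\sqrt{\rho_x}$ is proportional to a displaced thermal state with symplectic eigenvalue $\mu'=\mu+\sqrt{\mu^2-1}$. The overlap of the two Wigner functions, normalized so that $Z=1$ at $s=0$, is $e^{-2s\mu/\mu'}$. That is,
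\begin{equation}\label{Z}
Z=e^{-\gamma\alpha^2},\qquad\gamma=\frac{2(1-\eta)}{a(1+\beta)},\qquad\beta=\sqrt{1-\frac1{ab}} .
\end{equation}
We bound the two conditional entropies by exponentials with the same prefactor.

\begin{lemma}\label{lem:equiv}
For $\wp=1/2$ and all values of the other parameters,
\[
H(X|E)\leqslant e^{-\gamma\alpha^2}\ln2,\qquad H(X|Y)\geqslant e^{-\eta\alpha^2/V}\ln2 .
\]
\end{lemma}

\begin{proof}
For $x\geqslant0$ one has $x\ln x=\int_0^\infty[e^{-vx}-1+x(1-e^{-v})]\,v^{-2}dv$, since both sides vanish at $0$ and $1$ and have second derivative $1/x$. It follows that $\int_0^\infty(1-e^{-vx})^2v^{-2}dv=2x\ln2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\int_0^\infty(1-e^{-vx})(1-e^{-vy})\frac{dv}{v^2}\leqslant2\sqrt{xy}\,\ln2 .
\end{equation}
Let $Q_0,Q_1$ be positive semidefinite matrices, and write $S(Q)=-\mathrm{Tr}\,Q\ln Q$. The Golden--Thompson inequality $\mathrm{Tr}\,e^{B+C}\leqslant\mathrm{Tr}\,e^Be^C$, valid for Hermitian $B$ and $C$~\cite{GT65}, gives
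\begin{eqnarray*}
\fl S(Q_0)+S(Q_1)-S(Q_0+Q_1)=\int_0^\infty\mathrm{Tr}\left[e^{-v(Q_0+Q_1)}-e^{-vQ_0}-e^{-vQ_1}+1\right]\frac{dv}{v^2}\\
\leqslant\int_0^\infty\mathrm{Tr}\left[(1-e^{-vQ_0})(1-e^{-vQ_1})\right]\frac{dv}{v^2}
\leqslant2\ln2\;\mathrm{Tr}\sqrt{Q_0}\sqrt{Q_1}.
\end{eqnarray*}
In the last step we expanded in the two eigenbases and used (\ref{CS}). Now let $Q_x$ increase to $\rho_x/2$ through finite-rank spectral truncations. The eigenvalues of $Q_0+Q_1$ increase to those of $\bar\rho$, which has finite entropy. By dominated convergence the left-hand side tends to $\ln2-\chi$, while the right-hand side is at most $Z\ln2$. This is the first bound.

For the second, the function $\mathcal{E}(c)=h((1-\sqrt{1-c^2})/2)$ is increasing and convex on $[0,1]$~\cite{Woo98}, and $h(p)=\mathcal{E}(2\sqrt{p(1-p)})$. Jensen's inequality gives the familiar Bhattacharyya bound $H(X|Y)\geqslant\mathcal{E}(c)$, where
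\[
c=\sqrt{\Phi(w)\Phi(u)}+\sqrt{\bPhi(w)\bPhi(u)}=\cos\left(\frac12\int_u^w\sqrt{g(x)}\,dx\right).
\]
The second equality follows from $(\arcsin\sqrt\Phi)'=\sqrt g/2$, and the angle lies in $(0,\pi/2)$. Since $g$ decreases with $|x|$, at fixed $\delta$ the coefficient $c$ is smallest for $u=-w$. Hence $H(X|Y)\geqslant h(\Phi(\delta/2))$ for every $\theta$.

The function $f(x)=h(\Phi(x))-e^{-x^2/2}\ln2$ vanishes at $0$ and at $\infty$, and
\[
f'(x)=x\varphi(x)\left[\sqrt{2\pi}\,\ln2-L(x)/x\right].
\]
By (\ref{facts}) and $L(0)=0$, the ratio $L(x)/x$ increases on $(0,\infty)$. So $f'$ can change sign only from positive to negative, and $f\geqslant0$. Setting $x=\delta/2$, for which $x^2/2=\eta\alpha^2/V$, completes the proof.
\end{proof}

Both exponents are attained at large amplitude, which leads to an exact criterion.

\begin{proposition}[The critical transmissivity]\label{prop:loss}
Let $\wp=1/2$, and fix $\eta$, $r\geqslant0$, $\sigma\geqslant0$ and any $\theta$. There is an amplitude $\alpha$ with $C_P>0$ iff
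\begin{equation}\label{cond}
2(2\eta-1)\,b\left(1+\sqrt{1-\frac1{ab}}\right)>\eta .
\end{equation}
For coherent states, this holds for every $\sigma$ if $\eta>2/3$ and for no $\sigma$ if $\eta\leqslant4/7$. If $4/7<\eta\leqslant2/3$, it holds iff
\begin{equation}\label{sigmac}
\sigma^2>\sigma_c^2=\frac{(2-3\eta)^2}{\eta(1-\eta)(7\eta-4)} .
\end{equation}
\end{proposition}

\begin{proof}
We first check that (\ref{cond}) is equivalent to $\eta/V>\gamma$, that is, to $\eta a(1+\beta)>2(1-\eta)V$. Since $\eta a-(1-\eta)V=2\eta-1$, the latter reads $2(2\eta-1)>\eta a(1-\beta)$. This is (\ref{cond}), because $a(1-\beta)=1/[b(1+\beta)]$.

If $\eta/V\leqslant\gamma$, Lemma~\ref{lem:equiv} gives $C_P\leqslant0$ for all $\alpha$ and $\theta$.

Suppose that $\eta/V>\gamma$, and take $\alpha=\sqrt n$ with $n$ a large integer. The receiver's error probability is at most $\bPhi((A-|\theta|)\sqrt{2/V})$. By Fano's inequality,
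\begin{equation}\label{bobexp}
H(X|Y)\leqslant e^{-n\eta/V+o(n)} .
\end{equation}
Let $P_e$ be the eavesdropper's minimum probability of error. The operator $\Gamma=(\rho_0+\rho_1+|\rho_0-\rho_1|)/2$ dominates both $\rho_x$ and has trace $2(1-P_e)$. Hence $\chi\leqslant\max_xD(\rho_x\|\Gamma/\mathrm{Tr}\,\Gamma)\leqslant\ln\mathrm{Tr}\,\Gamma$, which gives $H(X|E)\geqslant P_e$.

To bound $P_e$ we follow Nussbaum and Szko{\l}a~\cite{NS09}. For equiprobable states $\sum_ip_i|i\rangle\langle i|$ and $\sum_jp'_j|j'\rangle\langle j'|$, they show that
\begin{equation}\label{NS}
P_e\geqslant\frac14\sum_{i,j}\min\{p_i,p'_j\}\,|\langle i|j'\rangle|^2 .
\end{equation}
This holds in any dimension: it follows by summing the inequality $|\langle i|\Pi|j'\rangle|^2+|\langle i|(1-\Pi)|j'\rangle|^2\geqslant|\langle i|j'\rangle|^2/2$, valid for each projector $\Pi$, with the weights $\min\{p_i,p'_j\}/2$.

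By the beam-splitter argument in Lemma~\ref{lem:eve}(b), the eavesdropper's task is equivalent to discriminating $n$ copies of the two states with $\alpha=1$. Parity exchanges these two states. For a single copy we may thus take $p'_j=p_j$, with $|\langle i|j'\rangle|$ symmetric in $i$ and $j$. By (\ref{Z}), the numbers $e^{\gamma}\sqrt{p_ip_j}\,|\langle i|j'\rangle|^2$ form a probability distribution. Under it $W=\ln(p_i/p_j)$ is symmetric. It is also integrable, because the spectrum is geometric (and $W=0$ for pure states). Applying (\ref{NS}) to $n$ copies, we obtain
\[
H(X|E)\geqslant\frac14\,e^{-n\gamma}\,\mathbb{E}\,e^{-|W_1+\cdots+W_n|/2}=e^{-n\gamma-o(n)},
\]
where the $W_k$ are independent copies of $W$ and the last step is the law of large numbers. Comparison with (\ref{bobexp}) gives $C_P>0$ for large $n$.

For $r=0$ we have $b=1$ and $a=1+(1-\eta)\sigma^2$, so $\beta$ increases through $[0,1)$ as $\sigma$ grows. Condition (\ref{cond}) requires $\eta>1/2$ and $\beta>(2-3\eta)/(4\eta-2)$. The right-hand side is negative iff $\eta>2/3$, and is less than $1$ iff $\eta>4/7$. In the intermediate range, $(1-\eta)\sigma^2=\beta^2/(1-\beta^2)$ gives (\ref{sigmac}).
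\end{proof}

As an example, take coherent states and $\eta=3/5$. No amplitude and no threshold give a positive rate when $\sigma^2\leqslant5/6$. For any larger $\sigma^2$ and any threshold, some amplitude does. If that amplitude is then held fixed, Proposition~\ref{prop:large} shows that the rate is negative again at strong noise. Positive rates thus occur only within a bounded range of noise levels that excludes $\sigma=0$.

Noise at the receiver cannot have this effect. It leaves $\gamma$ unchanged and increases $V$, so by Lemma~\ref{lem:equiv} the coherent-state rate stays nonpositive for $\eta\leqslant2/3$.

The rates exhibited in the proof are exponentially small in $\alpha^2$. Moreover, the values $2/3$ and $4/7$ refer to the rate (\ref{CP}) of the binary threshold scheme, and not to the private capacity of the channel. With Gaussian modulation and unthresholded homodyne detection, positive rates are available for all $\eta>1/2$~\cite{UF16}.

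\section{Conclusion}

We have settled the conjecture of Ref.~\cite{LMW} on SR in private communication over a lossy bosonic channel. With coherent states, weak noise at the sender improves the rate at every threshold, because the eavesdropper loses information of order $\sigma^2\ln(1/\sigma^2)$ and the receiver at most of order $\sigma^2$. Any squeezing removes the logarithm. Forbidden thresholds then return at low loss, and they can form a disconnected set. At sufficiently large thresholds the rate is always negative and monotonic.

For equiprobable signals we have also found the exact forbidden interval with noise at the receiver, and the exact condition for a positive rate with noise at the sender. With coherent states, the sender's noise raises the tolerable loss from $1/3$ to $3/7$. We leave open the extension of these two criteria to unequal priors, a full description of the forbidden set for squeezed states at intermediate loss, and whether non-Gaussian noise can lower the critical transmissivity further.

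\section*{References}
\begin{thebibliography}{99}

\bibitem{GHJM98} Gammaitoni L, H\"anggi P, Jung P and Marchesoni F 1998 {\it Rev. Mod. Phys.} {\bf 70} 223

\bibitem{CB97} Chapeau-Blondeau F 1997 {\it Phys. Rev.} E {\bf 55} 2016

\bibitem{KM03} Kosko B and Mitaim S 2003 {\it Neural Netw.} {\bf 16} 755

\bibitem{WK09} Wilde M M and Kosko B 2009 {\it J. Phys. A: Math. Theor.} {\bf 42} 465309

\bibitem{LMW} Lupo C, Mancini S and Wilde M M 2011 Stochastic resonance in Gaussian quantum channels, arXiv:1109.4147

\bibitem{RGK05} Renner R, Gisin N and Kraus B 2005 {\it Phys. Rev.} A {\bf 72} 012332

\bibitem{SDSL26} Staffieri G, D'Ambruoso G, Scala G and Lupo C 2026 Preprocessing noise in finite-size quantum key distribution, arXiv:2603.18213

\bibitem{UF16} Usenko V C and Filip R 2016 {\it Entropy} {\bf 18} 20

\bibitem{Th26} Near-optimality and exact optimality of thermal encoding over bosonic thermal-loss channels, 2026, arXiv:2612.27473, Section 4

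\bibitem{Dev05} Devetak I 2005 {\it IEEE Trans. Inf. Theory} {\bf 51} 44

\bibitem{CWY04} Cai N, Winter A and Yeung R W 2004 {\it Probl. Inf. Transm.} {\bf 40} 318

\bibitem{Sam53} Sampford M R 1953 {\it Ann. Math. Stat.} {\bf 24} 130

\bibitem{GSV05} Guo D, Shamai S and Verd\'u S 2005 {\it IEEE Trans. Inf. Theory} {\bf 51} 1261

\bibitem{Sid21} Siddhu V 2021 Entropic singularities give rise to quantum transmission {\it Nat. Commun.} {\bf 12} 5750

\bibitem{Win16} Winter A 2016 {\it Commun. Math. Phys.} {\bf 347} 291

\bibitem{PL08} Pirandola S and Lloyd S 2008 {\it Phys. Rev.} A {\bf 78} 012331

\bibitem{GT65} Golden S 1965 {\it Phys. Rev.} {\bf 137} B1127; Thompson C J 1965 {\it J. Math. Phys.} {\bf 6} 1812

\bibitem{Woo98} Wootters W K 1998 {\it Phys. Rev. Lett.} {\bf 80} 2245

\bibitem{NS09} Nussbaum M and Szko{\l}a A 2009 {\it Ann. Stat.} {\bf 37} 1040

\end{thebibliography}

\end{document}
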